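# Tight approximation of outlier embeddings into ultrametrics and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $n$-point metric space with weighted points, we want to delete a minimum-weight set of points so that the rest is an ultrametric, or a tree metric. Sidiropoulos and Wang gave approximation factors 3 and 4 for the unweighted problems. They also showed that no constant factor below 2 is possible under the Unique Games Conjecture. Fan recently obtained factor $5/2$ for ultrametrics in $O(n^5)$ time. We give deterministic polynomial-time 2-approximations for both weighted problems, closing both gaps. For every fixed $\varepsilon>0$ we also obtain factor $2+\varepsilon$ in the optimal time $O(n^2)$, deterministically for ultrametrics and with randomization for trees.

## 1. Introduction

Let $X$ be a set of $n$ points with nonnegative rational weights $w_v$, and write $w(A)=\sum_{v\in A}w_v$. A *dissimilarity* on $X$ is a symmetric function $d$ with $d(x,x)=0$ and $d(x,y)>0$ for $x\ne y$.

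Three distinct points form a *bad triple* if one of their three distances is strictly larger than the other two. A set $S\subseteq X$ is *ultrametric* if it contains no bad triple. When $d$ is a metric, $S$ is a *tree metric* if it satisfies the four-point condition: for all $x,y,z,t\in S$, the two largest of
$$d(x,y)+d(z,t),\qquad d(x,z)+d(y,t),\qquad d(x,t)+d(y,z)$$
are equal.

*Minimum outlier embedding* into ultrametrics, or into trees, asks for a set $S$ of the corresponding kind that minimizes $w(X\setminus S)$. We write $\mathrm{OPT}$ for this minimum.

### Previous results

Sidiropoulos and Wang [1] introduced these problems with unit weights. They gave a 3-approximation for ultrametrics and a 4-approximation for trees, both in $O(n^2)$ time. They proved that, assuming the Unique Games Conjecture (UGC), both problems are NP-hard to approximate within $2-\nu$ for every constant $\nu>0$. They left closing these gaps as an open problem. Their third isometric result, factor 2 for Euclidean space of fixed dimension at least two, already matches their lower bound.

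Fan [2] improved the ultrametric factor to $5/2$, for arbitrary weights, in $O(n^5)$ time. For trees we know of no stated factor below 4, although Fan's theorem and the classical transform in Section 6 would give $5/2$.

The ultrametric problem with distances in $\{1,2\}$ is Cluster Vertex Deletion. For that special case, Aprile, Drescher, Fiorini and Huynh [3] gave a 2-approximation in $O(n^4)$ time.

### New results

Running times count arithmetic operations and comparisons. Bit lengths stay polynomial in the input length and $1/\varepsilon$. Let $0<\varepsilon\le1$ and $0<\delta\le 1/2$.

**Theorem 1.** *Weighted minimum outlier embedding into ultrametrics has the following deterministic algorithms, for every input dissimilarity:*

- *(a) a $(2+\varepsilon)$-approximation in time $O(n^2/\varepsilon^6)$;*
- *(b) a 2-approximation in time $O(n^9)$.*

**Theorem 2.** *Weighted minimum outlier embedding of a metric space into trees has:*

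- *(a) a deterministic $(2+\varepsilon)$-approximation in time $O(n^3/\varepsilon^6)$;*
- *(b) a deterministic 2-approximation in time $O(n^{10})$;*
- *(c) a randomized algorithm with running time $O(n^2\varepsilon^{-6}\log(1/\delta))$ whose output is always feasible and is a $(2+\varepsilon)$-approximation with probability at least $1-\delta$.*

By the hardness results of [1], the constant 2 is optimal for both problems under UGC.

Quadratic time is necessary for any finite factor, as noted in [1]. To see this, take $n\ge4$ points of unit weight with all distances equal to 2, so that $\mathrm{OPT}=0$. Changing any single distance to 3 makes $\mathrm{OPT}$ positive in both problems. Detecting such a change takes $\Omega(n^2)$ queries, even with bounded-error randomization. We have not optimized the other exponents.

### Method and credits

For a set $Y$ of active points we define an ultrametric $D_Y\ge d$, and we look only for subsets on which $d=D_Y$ (Section 2). We try to build $k$ such subsets by first-fit colouring, with each point $v$ lying in a prescribed number $m_v$ of them. If this fails, we find a linear inequality that is violated by $m/k$ but holds for the $\pm1$ indicator vector of every ultrametric set (Sections 3 and 4). These inequalities guide the adjustment of $m$ (Section 5).

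Inequalities of this form come from work on Cluster Vertex Deletion [3, 4], as does the idea of splitting a clique by a distinguishing vertex. Lemma 6 is an analogue of the neighbourhood theorem of [3], with a different proof and in a form that can be composed across distance scales. The potential argument is modelled on the standard analysis of online gradient descent [5]. The reduction from trees uses the classical Farris transform, as in [6]. The random choice of a root follows the pivot argument of [7]. The proofs of Theorems 1 and 2 are self-contained.

## 2. An auxiliary ultrametric

For $r>0$, call $u$ and $v$ *$r$-close* if $d(u,v)<r$. Every point is $r$-close to itself. We use the following immediate observation.

> **(B)** If $b$ is $r$-close to both $a$ and $c$, but $a$ and $c$ are not $r$-close, then $a,b,c$ are distinct and form a bad triple.

Fix $Y\subseteq X$. For $u,v\in Y$ define
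$$D_Y(u,v)=\max\bigl\{\max(d(u,x),d(v,x)) : x\in Y,\ d(u,x)\ne d(v,x)\bigr\},$$
with $\max\emptyset=0$. We write $D$ when $Y$ is understood.

**Lemma 3.** *Let $u,v\in Y$ and $r>0$.*

- *(i) $D$ is an ultrametric on $Y$, and $d\le D$.*
- *(ii) If $D(u,v)<r$, then every $x\in Y$ is $r$-close to both of $u,v$ or to neither.*
- *(iii) If $D(u,v)=r$, then some $x\in Y$ is $r$-close to exactly one of $u,v$. The value $D(u,v)$ and such a point can be found in $O(n)$ time.*
- *(iv) If $Y'\subseteq Y$, then $D_{Y'}\le D_Y$ on $Y'$.*

*Proof.* For $u\ne v$, taking $x=u$ gives $D(u,v)\ge d(u,v)>0$. Let $f_r(t)=t$ for $t\ge r$, and $f_r(t)=0$ for $t<r$. By definition,
$$D(u,v)<r\iff f_r(d(u,x))=f_r(d(v,x))\ \text{ for all }x\in Y.$$
This proves (ii). It also shows that $D(u,v)<r$ is an equivalence relation for every $r>0$. Hence $D$ satisfies the ultrametric inequality, which proves (i).

For (iii), scan $Y$ for a point attaining the maximum in the definition. For (iv), the maximum is taken over fewer points. ∎

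A *ball* is a set $\{y\in Y:D(u,y)\le r\}$ with $u\in Y$ and $r\ge0$. Since $D$ is an ultrametric, every point of a ball is a centre of it. Since $Y$ is finite, each class of the relation $D(u,v)<r$, for $r>0$, is a ball.

Call $S\subseteq Y$ *stable* if $d=D$ on $S$. Stable sets are ultrametric. By (i) and (iv), if $S$ is stable for $Y$ and $Y'\subseteq Y$, then $S\cap Y'$ is stable for $Y'$.

Two points $p,q\in Y$ *conflict* if $p=q$ or $d(p,q)<D(p,q)$. If $p$ conflicts with no point of a stable set $S$, then $p\notin S$ and $S\cup\{p\}$ is stable.

**Lemma 4.** *Let $S$ be a nonempty stable set and let $p\in Y$.*

- *(a) If $q\in S$ conflicts with $p$, then $D(p,q)\le D(p,s)$ for every $s\in S$.*
- *(b) In $O(n)$ time we can find a point of $S$ that conflicts with $p$, or determine that none exists.*

*Proof.* (a) Suppose $D(p,s)<D(p,q)=r$. Then $q\ne p$, so the conflict means $d(p,q)<r$. Lemma 3(ii), applied to $p$ and $s$, gives $d(s,q)<r$. But $D(s,q)=r$, because $D$ is an ultrametric. This contradicts the stability of $S$.

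(b) Let $s\in S$ minimize $d(p,s)$. We claim that if any $q\in S$ conflicts with $p$, then $s$ does. If $q=p$, then $s=p$. Otherwise (a) gives
$$d(p,s)\le d(p,q)<D(p,q)\le D(p,s).$$
So it suffices to test $s$, which requires one value of $D$. ∎

## 3. Certificates

For $S,A\subseteq X$, let $\sigma_S(A)=1$ if $S\cap A\neq\emptyset$, and $\sigma_S(A)=-1$ otherwise. Write $\sigma_S(v)$ for $\sigma_S(\{v\})$.

A *certificate for* $A\subseteq Y$ is a vector $c\in\mathbb Z_{\ge0}^X$, supported in $Y$, such that
$$\sum_{v\in X}c_v\,\sigma_S(v)\le\sigma_S(A)\qquad\text{for every ultrametric }S\subseteq X.\tag{1}$$
The support of $c$ need not lie in $A$, and $S$ need not lie in $Y$.

The unit vector $\mathbf 1_v$ is a certificate for $\{v\}$. A certificate for $A$ is also a certificate for every superset of $A$ in $Y$. We write $|c|=\sum_vc_v$ and compare vectors coordinatewise.

**Lemma 5.** *Let $a,b,c$ be certificates for $A,B,C$. If no ultrametric set meets all three of $A,B,C$, then $a+b+c$ is a certificate for $A\cup B$.*

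*Proof.* It suffices to show that every ultrametric $S$ satisfies
$$\sigma_S(A)+\sigma_S(B)+\sigma_S(C)\le\sigma_S(A\cup B).$$
At least one term on the left is $-1$, so the left side is at most 1. If $S$ misses $A\cup B$, then at least two terms are $-1$, so the left side is at most $-1$. ∎

The next lemma merges certificates at one distance scale.

**Lemma 6.** *Let $r>0$. Let $A_1,\dots,A_h$ be distinct classes of the relation $D(u,v)<r$, given by representatives $a_i\in A_i$. Suppose that*
$$D(a_i,a_j)=r\ \text{ for all }i\ne j,\qquad d(a_1,a_i)<r\ \text{ for all }i.$$
*Given a certificate $c^i$ for each $A_i$, we can compute in $O(h^2n)$ time a certificate $c$ for $A_1\cup\dots\cup A_h$ with*
$$c\ge\sum_ic^i,\qquad |c|\le\sum_i|c^i|+h-1.$$

*Proof.* In this proof "close" means $r$-close. Let $G$ be the graph on $[h]=\{1,\dots,h\}$ in which distinct $i,j$ are adjacent when $a_i,a_j$ are close. Lemma 3(ii) has three consequences.

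- A point of $Y$ is close to $u\in A_i$ if and only if it is close to $a_i$.
- For $i\ne j$, points $u\in A_i$ and $v\in A_j$ are close if and only if $ij$ is an edge of $G$.
- The point $a_1$ is close to every point of every $A_i$.

For $I\subseteq[h]$ put $A_I=\bigcup_{i\in I}A_i$ and $c^I=\sum_{i\in I}c^i$. A vertex outside a clique $K$ *splits* $K$ if it has both a neighbour and a non-neighbour in $K$. We construct two families of certificates.

- For every nonempty $W\subseteq[h]$: a certificate $P(W)$ for $A_W$ with $P(W)\ge c^W$.
- For every nonempty clique $K$ and every set $U$, possibly empty, of vertices that split $K$: a certificate $Q(K,U)$ for $A_K$ with $Q(K,U)\ge c^{K\cup U}$.

We use induction on the size of the *index set*, which is $W$ or $K\cup U$ respectively. At each size we construct $Q$ before $P$.

*Construction of $Q(K,U)$.* If $K=\{i\}$, then $U=\emptyset$ and we take $c^i$.

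Otherwise, apply Lemma 3(iii) to the representatives of two members of $K$. This gives $x\in Y$ for which both
$$K_1=\{i\in K:a_i\text{ is close to }x\}\qquad\text{and}\qquad K_2=K\setminus K_1$$
are nonempty. Let $U_1$ consist of the vertices of $U$ that split $K_1$. Let $U_2$ consist of the vertices of $U\setminus U_1$ that split $K_2$. Let $U_0=U\setminus(U_1\cup U_2)$.

A vertex of $U_0$ splits $K$ but splits neither part. It is therefore adjacent to all of one part and to none of the other. Put
$$(C,g)=\begin{cases}(A_{U_0},\,P(U_0))&\text{if }U_0\neq\emptyset,\\ (\{x\},\,\mathbf 1_x)&\text{if }U_0=\emptyset.\end{cases}$$
In both cases $g$ is a certificate for $C$, and $g\ge c^{U_0}$.

Take any $u\in A_{K_1}$, $v\in A_{K_2}$ and $y\in C$. The points $u,v$ are close, and $y$ is close to exactly one of them. By (B) the three points form a bad triple. By Lemma 5,
$$Q(K,U):=Q(K_1,U_1)+Q(K_2,U_2)+g$$
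is a certificate for $A_K$. It is at least $c^{K\cup U}$, and every recursive call has a smaller index set.

*Construction of $P(W)$.* Choose an inclusion-maximal clique $K$ of $G[W]$. Let $U$ be the set of vertices of $W\setminus K$ with a neighbour in $K$. By maximality, each of them splits $K$. Let $Z=W\setminus(K\cup U)$.

If $Z=\emptyset$, take $P(W):=Q(K,U)$. Otherwise take
$$P(W):=Q(K,U)+P(Z)+\mathbf 1_{a_1}.$$
Points $u\in A_K$ and $v\in A_Z$ are not close, but both are close to $a_1$. By (B) and Lemma 5, this vector is a certificate for $A_K\cup A_Z$, and hence for $A_W$. In both cases $P(W)\ge c^W$.

*Size and time.* We return $c=P([h])$. In the recursion tree, the index sets of the children of a call partition the index set of that call. The leaves are the $h$ calls $Q(\{i\},\emptyset)$. Hence at most $h-1$ calls have two or more children. Only these calls add a unit vector, and each adds at most one. This proves the bound on $|c|$.

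A call with exactly one child is a $P$-call whose child is a $Q$-call, so there are $O(h)$ calls in all. Each takes $O(n+h^2)$ time. Since $h\le n$, the total is $O(h^2n)$. ∎

## 4. Improving a colouring or finding a certificate

Fix an integer $k\ge1$ and a vector $m\in\{0,\dots,k\}^X$. From now on,
$$Y=\{v\in X:m_v\ge1\}.$$
A *partial colouring* is a list of stable sets $S_1,\dots,S_k\subseteq Y$ such that each point $v$ lies in at most $m_v$ of them. A point $v$ is *deficient* if it lies in fewer than $m_v$ of them.

**Lemma 7.** *Given a partial colouring and a deficient point $v$, put $S_{k+1}=\{v\}$. In $O(k^2n)$ time we can find one of the following:*

- *a **move**: indices $i<j\le k+1$ and a point $p\in S_j\setminus S_i$ such that $S_i\cup\{p\}$ is stable;*
- *a certificate $c$ for $Y$ with $c\cdot m\ge k+1$ and $|c|\le2k+1$.*

*Proof.* If some $S_i$ is empty, then $v$ can move to it. So assume that all the sets are nonempty. Note that every point $u$ lies in at most $m_u$ of $S_1,\dots,S_{k+1}$.

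We describe a recursive procedure. Its input is a nonempty set $J\subseteq[k+1]$ and points $p_j\in S_j$ for $j\in J$. It returns either a move or a vector $c$ such that

> **(∗)** $c\cdot m\ge|J|$, $\ |c|\le2|J|-1$, and $c$ is a certificate for every ball that contains all the points $p_j$.

Calling it with $J=[k+1]$ and arbitrary $p_j\in S_j$ proves the lemma, because $Y$ is a ball.

Let $t=\max J$ and $p=p_t$. For each $j\in J\setminus\{t\}$, use Lemma 4(b) to look for a point $q_j\in S_j$ that conflicts with $p$. If there is none for some $j$, then $p$ can move from $S_t$ to $S_j$, and we stop.

Otherwise put $q_t=p$, and define
$$r=\max_{j\in J}D(p,q_j),\qquad B=\{y\in Y:D(p,y)\le r\}.$$
Lemma 4(a) gives $D(p,q_j)\le D(p,p_j)$ for every $j\in J$. Any ball containing all the $p_j$ can be centred at $p$, and therefore contains $B$. So it suffices to produce a certificate for $B$ with the two numerical properties in (∗).

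*Case $r=0$.* Then $p\in S_j$ for all $j\in J$, so $m_p\ge|J|$. Return $\mathbf 1_p$.

*Case $r>0$.* Let $A_1,\dots,A_h$ be the classes of the relation $D(\cdot,\cdot)<r$ that contain some $q_j$, numbered so that $p\in A_1$. By the definition of $r$ we have $h\ge2$. All these classes lie in $B$, so points in different classes are at $D$-distance exactly $r$.

Choose $a_1=p$. For $i\ge2$, choose $a_i$ among the points $q_j$ in $A_i$. Such a point $a_i$ differs from $p$ and conflicts with it, so
$$d(a_1,a_i)<D(a_1,a_i)=r.$$
Thus the classes satisfy the hypotheses of Lemma 6.

The sets $J_i=\{j\in J:q_j\in A_i\}$ partition $J$ into nonempty proper subsets. For each $i$, recurse on $J_i$ with the points $(q_j)_{j\in J_i}$. If any call finds a move, return it.

Otherwise, since $A_i$ is a ball, the $i$-th call gives a certificate $c^i$ for $A_i$ with $c^i\cdot m\ge|J_i|$ and $|c^i|\le2|J_i|-1$. Lemma 6 then gives a certificate $c$ for $\bigcup_iA_i\subseteq B$ with
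$$c\cdot m\ge\sum_i|J_i|=|J|,\qquad |c|\le\sum_i(2|J_i|-1)+h-1=2|J|-1.$$
This proves (∗).

*Time.* The recursion tree has at most $k+1$ leaves, and every internal node has at least two children. So it has $O(k)$ nodes and edges. At each node, finding the $q_j$ and $r$ takes $O(kn)$ time. At a node with $h$ children, grouping the $q_j$ takes $O(kh)$ evaluations of $D$, and Lemma 6 takes $O(h^2n)$ time. Both costs are $O(khn)$. Summing over the tree gives $O(k^2n)$. ∎

## 5. The algorithm for ultrametrics

Points of weight zero can be deleted at no cost and without changing $\mathrm{OPT}$. So assume that all weights are positive.

The algorithm maintains numbers $z_v\in[0,k]$, initially all equal to $k$. At all times $m_v=\lceil z_v\rceil$, and $Y$ is determined by $m$ as above. It performs $T=k(k+1)$ rounds, each consisting of the following steps.

1. Set $S_1=\dots=S_k=\emptyset$.

2. While there is a deficient point, apply Lemma 7. The set $S_{k+1}$ is temporary and is discarded after each iteration.

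   - **Move step.** If the lemma returns a move, transfer $p$ from $S_j$ to $S_i$.
   - **Certificate step.** If it returns a certificate $c$, set
     $$\lambda=\min_{v:\,c_v>0}\frac{w_v(z_v-m_v+1)}{c_v},\qquad z_v\leftarrow z_v-\frac{\lambda c_v}{w_v}\quad\text{for all }v.$$
     Update $m$ and $Y$. If a point $v$ now lies in more than $m_v$ of $S_1,\dots,S_k$, remove it from one of them.

3. Record $S_1,\dots,S_k$.

4. For every $v$ with $m_v<k$, increase $z_v$ by 1. Update $m$ and $Y$.

The algorithm outputs a recorded set of maximum weight.

### Feasibility

In a certificate step, $\lambda>0$. The value $m_v$ drops by exactly one for the points attaining the minimum, and is unchanged for all other points. Since $c$ is supported in $Y$, no $z_v$ becomes negative. In Step 4, $m_v<k$ implies $z_v\le k-1$. Hence $z_v\in[0,k]$ throughout.

During Step 2 the set $Y$ only shrinks, and a point that leaves $Y$ no longer lies in any $S_j$. Stability is preserved when $Y$ shrinks, so $S_1,\dots,S_k$ remains a partial colouring. Every recorded set is therefore ultrametric.

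### Running time

Consider one round. There are at most $nk$ certificate steps, because each decreases $\sum_vm_v$.

Call a move with $j=k+1$ an *insertion*. The total deficiency
$$\sum_v\bigl(m_v-|\{j\le k:v\in S_j\}|\bigr)$$
starts at no more than $nk$, never increases during Step 2, and drops with each insertion. So there are at most $nk$ insertions. Every other move lowers the index of a previously inserted occurrence of a point. This happens at most $k-1$ times per occurrence.

A round thus has $O(nk^2)$ iterations, each taking $O(k^2n)$ time. Values of $D_Y$ are computed only when needed, so changes to $Y$ cost nothing extra. Over all rounds the time is $O(k^6n^2)$.

For bit lengths, scale the weights to integers and store the numbers $w_vz_v\in[0,kw_v]$. Each of the $O(nk^3)$ certificate steps multiplies their common denominator by a single integer $c_v\le2k+1$. So bit lengths remain polynomial.

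### Approximation factor

**Lemma 8.** *The output $S$ satisfies $w(X\setminus S)\le\left(2+\frac{7}{2k}\right)\mathrm{OPT}$.*

*Proof.* Let $L_t$ be the value of $\sum_vw_v(k-m_v)$ at Step 3 of round $t$. At that moment each $v$ lies in exactly $m_v$ of the sets, so
$$\sum_{j=1}^kw(X\setminus S_j)=L_t.$$
Consequently $w(X\setminus S)\le\min_tL_t/k$.

Fix an optimal ultrametric set $S^*$ and put $s_v=\sigma_{S^*}(v)$. Then $\sum_vw_v(1-s_v)=2\,\mathrm{OPT}$. Define the potential
$$\Phi=\sum_vw_v\int_{z_v}^{k}\bigl((k+1)s_v-\lceil\tau\rceil\bigr)\,d\tau .$$
Initially $\Phi=0$. For $v\in S^*$ the integral is nonnegative. For $v\notin S^*$ it is at least $-k(k+1)-k(k+1)/2=-\tfrac32T$. Therefore, at all times,
$$\Phi\ge-\tfrac32\,T\cdot\mathrm{OPT}.\tag{2}$$

Only certificate steps and Step 4 change $\Phi$. In each case below, $m$ denotes its value just before the step.

In a certificate step, each $z_v$ decreases by $\lambda c_v/w_v$ and stays in the interval $[m_v-1,m_v]$. So the change in $\Phi$ is
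$$\lambda\sum_vc_v\bigl((k+1)s_v-m_v\bigr)=\lambda\bigl((k+1)\,c\cdot s-c\cdot m\bigr)\le0.$$
Here we used $c\cdot s\le1$, from (1), and $c\cdot m\ge k+1$, from Lemma 7.

In Step 4, a point with $m_v<k$ changes $\Phi$ by
$$
\begin{aligned}
w_v\int_{z_v}^{z_v+1}\bigl(\lceil\tau\rceil-(k+1)s_v\bigr)\,d\tau
&\le w_v\bigl(m_v+1-(k+1)s_v\bigr)\\
&=-w_v(k-m_v)+(k+1)\,w_v(1-s_v).
\end{aligned}
$$
A point with $m_v=k$ contributes no change, and for such a point the last expression is nonnegative. Summing over all points, Step 4 of round $t$ increases $\Phi$ by at most $2(k+1)\mathrm{OPT}-L_t$.

Summing over the rounds and using (2) gives
$$\sum_{t=1}^TL_t\le2(k+1)\,T\cdot\mathrm{OPT}+\tfrac32\,T\cdot\mathrm{OPT}.$$
Hence $\min_tL_t\le(2k+\tfrac72)\,\mathrm{OPT}$, and the lemma follows. ∎

**Proof of Theorem 1.** For (a), take $k=\lceil4/\varepsilon\rceil$.

For (b), put $\varepsilon=1/n$. Run the algorithm of (a) on $X$, and on $X\setminus\{v\}$ for every $v\in X$. Return the heaviest ultrametric set found. This takes $O(n^9)$ time.

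If $\mathrm{OPT}=0$, the run on $X$ has cost zero. Otherwise let $v$ be a heaviest point deleted by an optimal solution, so that $w_v\ge\mathrm{OPT}/n$. The optimum for $X\setminus\{v\}$ is at most $\mathrm{OPT}-w_v$. The total weight deleted in the corresponding run, including $v$, is therefore at most
$$w_v+(2+\varepsilon)(\mathrm{OPT}-w_v)\le2\,\mathrm{OPT}+\frac{\mathrm{OPT}}n-w_v\le2\,\mathrm{OPT}.$$
This proves (b). ∎

## 6. Trees

Now let $d$ be a metric, and put $M=1+2\max_{x,y}d(x,y)$. For a root $\rho\in X$, define a dissimilarity on $X\setminus\{\rho\}$ by $d_\rho(x,x)=0$ and
$$d_\rho(x,y)=M+d(x,y)-d(x,\rho)-d(y,\rho)\qquad(x\ne y).$$
The following fact is classical. We include a proof for completeness.

**Lemma 9.** *A set $S\subseteq X\setminus\{\rho\}$ is ultrametric under $d_\rho$ if and only if $S\cup\{\rho\}$ is a tree metric under $d$.*

*Proof.* Let $x,y,z\in S$ be distinct. Adding $d(x,\rho)+d(y,\rho)+d(z,\rho)-M$ to each of their three $d_\rho$-distances gives the three sums in the four-point condition for $x,y,z,\rho$. So $S$ is ultrametric under $d_\rho$ exactly when the four-point condition holds for all quadruples of distinct points of $S\cup\{\rho\}$ that include $\rho$. This proves the "if" direction.

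For the converse, it remains to check the other quadruples. Those with a repeated point satisfy the condition by the triangle inequality.

For four distinct points of $S$, the three sums under $d$ and under $d_\rho$ differ by a common constant. So we may check the condition for $d_\rho$. Label the points $x,y,z,t$ so that $x,y$ is a closest pair among them under $d_\rho$. Since there is no bad triple,
$$d_\rho(x,z)=d_\rho(y,z)=:\alpha,\qquad d_\rho(x,t)=d_\rho(y,t)=:\beta.$$
Thus two of the sums equal $\alpha+\beta$. The third is
$$d_\rho(x,y)+d_\rho(z,t)\le\min(\alpha,\beta)+\max(\alpha,\beta)=\alpha+\beta,$$
so the condition holds. ∎

**Proof of Theorem 2.** Given a root $\rho$, compute $d_\rho$ in $O(n^2)$ time. Apply Theorem 1 to $(X\setminus\{\rho\},d_\rho)$, and add $\rho$ to the set returned. By Lemma 9 the result is always a tree metric.

Fix a nonempty optimal tree metric $S^*\subseteq X$. If $\rho\in S^*$, then Lemma 9 shows that the ultrametric instance has optimum exactly $\mathrm{OPT}$. The approximation factor then carries over unchanged. Trying all $n$ roots and keeping the best result proves (a) and (b).

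For (c), we may assume $w(X)>0$. Sample $\lceil\log_2(1/\delta)\rceil$ roots independently, with probabilities proportional to their weights, and keep the best result.

If $\mathrm{OPT}\ge w(X)/2$, every feasible solution is a 2-approximation. Otherwise $w(S^*)>w(X)/2$, so each sampled root lies in $S^*$ with probability greater than $1/2$. With probability at least $1-\delta$ some sampled root lies in $S^*$, and its run gives a $(2+\varepsilon)$-approximation. ∎
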